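\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Ad}{Ad}
\newcommand\A{\mathbb A}
\newcommand\J{\mathbb J}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\ba{\mathbf a}
\newcommand\SAdm{{}^S\mathrm{Adm}(\mu)}
\newcommand\vp{\varpi}
\newcommand\ep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{On the Supersingular Locus of the $\GU(3,n-3)$ Shimura Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

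\begin{abstract}
We prove that the perfection of the supersingular locus of the $\GU(3,n-3)$ Shimura variety at an inert prime is a disjoint union of locally closed subvarieties, each an iterated fibration over a classical Deligne-Lusztig variety.
This extends Shimada's theorem in signature $(2,n-2)$, where each orbit of strata is an Ekedahl-Oort stratum.
We show that such a description of the Ekedahl-Oort strata holds in signature $(r,s)$ exactly when $\min(r,s)\le2$ or $r=s=3$.
Our strata come from a deformation of the Ekedahl-Oort stratification, defined in every signature.
\end{abstract}

\section{Introduction}
The supersingular locus of a unitary Shimura variety at an inert prime has an explicit stratification in only a few signatures.
It is a union of classical Deligne-Lusztig varieties in signature $(1,n-1)$ by Vollaard-Wedhorn \cite{VW11} and in signature $(2,2)$ by Howard-Pappas \cite{HP14}.
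These cases are fully Hodge-Newton decomposable \cite{GH15}, \cite{GHN19}.
In signature $(2,n-2)$, the irreducible components were studied in \cite{FI21} and \cite{FHI26}.
Shimada \cite[Theorem 4.3]{Sh24} then proved that, after perfection, each non-empty Ekedahl-Oort stratum of the supersingular locus is a disjoint union of translates of one iterated fibration over a Deligne-Lusztig variety.

In higher signatures there are results on irreducible components \cite{XZ17}, \cite{Nie22}, on $\J$-strata with parahoric stabilizers \cite{Sh26}, and on Ekedahl-Oort strata meeting the supersingular locus \cite{ABFGGN26}, \cite{Mu26}.
They do not decompose the whole locus in terms of Deligne-Lusztig varieties.
The purpose of this paper is to do so in signature $(3,n-3)$ for all $n$, and to determine the signatures in which the Ekedahl-Oort strata can serve for this.
By the Rapoport-Zink uniformization, both are questions about affine Deligne-Lusztig varieties.

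Let $F$ be a non-archimedean local field and $L$ the completion of its maximal unramified extension.
Let $G$ be the unramified unitary similitude group in $n=r+s$ variables, so that $G_L\cong\GL_n\times\mathbb G_m$, and let $\mu=((1^{(r)},0^{(s)}),1)$.
Let $X_\mu(b)$ be the non-empty basic affine Deligne-Lusztig variety, with its action of the $\sigma$-centralizer $\J$ of $b$.
Exchanging $r$ and $s$ gives an isomorphic variety.
All varieties in this paper are perfect schemes.
As in \cite{Sh24}, an {\it iterated fibration} of rank $d$ is a composite of $d$ Zariski-locally trivial $\A^1$-bundles.

The index set $\SAdm$ of the Ekedahl-Oort stratification is in bijection with the set of permutations $\psi$ of $\{1,\ldots,n\}$ which are decreasing on $\{1,\ldots,r\}$ and on $\{r+1,\ldots,n\}$ (see \S\ref{setting}).
Label the first $r$ indices by $1$ and the others by $0$.
Each cycle of $\psi^{-1}$ then becomes a cyclic word in $0$ and $1$.
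We call $w\in\SAdm$ {\it basic} if the alternating sum of the labels vanishes on each cycle of even length.
We call $w$ {\it even} if, in every cycle, each $1$ is followed by an even number of $0$'s before the next $1$.
Even elements are basic.

\begin{thm}[Theorem \ref{main theo}]
\label{A}
Assume that $r\le3$.
For each basic $w\in\SAdm$ there are a parahoric subgroup $\J_w\subset\J$, a Deligne-Lusztig variety $D_w$ for its reductive quotient, and an irreducible locally closed subvariety $Y_w\subset X_\mu(b)$ such that $Y_w$ is an iterated fibration over $D_w$ and
$$X_\mu(b)=\bigsqcup_{w\text{ basic}}\ \bigsqcup_{j\in\J/\J_w}jY_w.$$
If $w$ is even, then $Y_w=D_w$.
The other basic elements are listed below.
For them, the reductive quotient of $\J_w$ is $\mathrm G(\mathrm U_t\times\mathrm U_{n-t})$.
\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
type&$r$&cycles containing a $1$&$t$&$\dim D_w$&rank\\ \hline
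I&$2$&$10^{2a-1}10^{2c}$&$0$&$n-1-a-c$&$c$\\
II&$3$&$10^{2a-1}10^{2c}$, $10^{2e}$&$2e+1$&$n-2-a-c-e$&$2c+e$\\
III&$3$&$10^{2a-1}10^{2e-1}10^{2c}$&$2(a+c+e)+1$&$a+c+e$&$n-3-e$
\end{tabular}
\end{center}
Here $a,c,e$ run through the integers for which all exponents are non-negative and the total length of the words is at most $n$.
\end{thm}

For $r=2$, this decomposition is the one in \cite{Sh24}.
The next theorem shows that for $r=3$ and $n\geq7$ the Ekedahl-Oort strata cannot be used in the same way.

\begin{thm}[Theorem \ref{EO theo}]
\label{B}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\min(r,s)\le2$ or $r=s=3$.
\item[(ii)] Each non-empty Ekedahl-Oort stratum of $X_\mu(b)$ is the disjoint union of the $\J$-translates of one irreducible locally closed subvariety.
\end{enumerate}
If they hold and $r\le s$, these strata are the sets $\J Y_w$ of Theorem \ref{A}.
\end{thm}

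Both theorems rest on a weaker decomposition, valid in every signature.

\begin{thm}[Theorem \ref{fibration}]
\label{C}
Let $(r,s)$ be arbitrary.
There is a $\J$-equivariant bijective morphism
$$\bigsqcup_{w\text{ basic}}\J\times^{\J'_w}Y'_w\longrightarrow X_\mu(b),$$
where $\J'_w$ is parahoric and $Y'_w$ is a tower of torsors under vector bundles over an irreducible Deligne-Lusztig variety.
\end{thm}

One would like to have Theorem \ref{A} in all signatures, and we fall short of this.
Theorem \ref{C} does not assert that $Y'_w\to X_\mu(b)$ is an immersion.
For $\min(r,s)\geq4$ we do not know whether a decomposition into locally closed fibrations exists.

To construct the strata, we attach to a point $x$ of the affine Grassmannian and a number $0<\delta<1$ the point $\xi$ of the building satisfying $\xi=(1-\delta)x+\delta\, b\sigma(\xi)$.
For $\delta$ near $0$, the position of $\xi$ relative to $x$ is the Ekedahl-Oort invariant.
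For $\delta$ near $1$, the point $\xi$ moves in a classical Deligne-Lusztig variety.
This $\xi$ is Browder's approximation to a fixed point of a non-expansive map \cite{Br67}, which Kirk \cite{Ki03} studied in CAT(0) spaces.
Within one apartment, related ideas are Meinrenken's tilings \cite{Me09} and the gradient flow of He-Nie \cite{HN14}.
Solving Lang-type equations one root layer at a time is a standard method, used for instance in \cite{Nie22}.
Another description of unitary Ekedahl-Oort strata by cyclic words, with the Newton polygons of their standard lifts, is given in \cite{ABFGGN26}.

We fix notation in \S\ref{preliminaries}.
In \S\ref{deformation} we prove Theorem \ref{C} for any unramified group and minuscule $\mu$.
Theorem \ref{A} is proved in \S\ref{geometric structure} and Theorem \ref{B} in \S\ref{higher}.

\section{Preliminaries}
\label{preliminaries}
\subsection{Notation}
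Let $\cO$ be the valuation ring of $L$, $\vp$ a uniformizer of $F$, and $\sigma$ the Frobenius of $L/F$.
Until the end of \S\ref{deformation}, $G$ is any reductive group over $\cO_F$, with a maximal torus and a Borel subgroup $T\subset B$.
We write $\Phi\supset\Phi_+$ for the roots and positive roots, $W_0$ for the Weyl group, $\tilde W=X_*(T)\rtimes W_0$ for the Iwahori-Weyl group, and $W_a$ for the affine Weyl group.
The length and the Bruhat order are $\ell$ and $\le$.
For $w=\vp^\lambda x\in\tilde W$, let $\dot w$ be the product of $\vp^\lambda$ and a Tits lift of $x$.

The reduced building $\cB$ of $G(L)$ is a complete CAT(0) space, on which $G(L)$ and $\sigma$ act by isometries \cite{BT72}.
We identify its standard apartment with $\cA=X_*(T_{\mathrm{ad}})_\R$, so that $\vp^\lambda$ is the translation by $\lambda$.
An affine root $\beta=(\alpha,m)$ is the function $v\mapsto m-\la\alpha,v\ra$, and its zero set is a {\it wall}.
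Put $x_\beta(t)=U_\alpha([t]\vp^m)$, where $U_\alpha$ parametrizes the root group and $[t]$ is the Teichm\"uller lift.

The parahoric subgroup $P_v$ of $v\in\cA$ is generated by $T(\cO)$ and the groups $U_\alpha(\vp^m\cO)$ with $\beta(v)\geq0$.
It is the stabilizer of $v$ in the kernel $G(L)^0$ of the Kottwitz homomorphism.
Let $\bar P_v$ be its reductive quotient, and let $P_{v,\rho}\supseteq P_{v,\rho+}$ be its Moy-Prasad subgroups \cite{MP94}.
Put $K=P_0=G(\cO)$ and $K_1=P_{0,0+}$.
Let $I$ be the Iwahori subgroup of the dominant alcove $\ba$ at $0$.
Then $\cB=I\cA$, and points of $\cA$ which are conjugate under $K$ (resp.\ $G(L)^0$) are conjugate under $W_0$ (resp.\ $W_a$).
For $x,u,v\in\tilde W$, the inclusion $x^{-1}IvI\subseteq\bigcup_{u\le v}Ix^{-1}uI$ gives
\begin{equation}
\label{retraction}
(xIx^{-1})uI\cap IvI\neq\emptyset\ \Longrightarrow\ u\le v.
\end{equation}

\subsection{Affine Deligne-Lusztig Varieties}
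Let $\mu$ be dominant and minuscule.
The set $\cW=W_0\vp^\mu W_0$ is closed under going down in the Bruhat order.
Let $\SAdm\subset\cW$ be the set of $w$ which are shortest in $W_0w$.
Let $b$ be basic with the same Kottwitz point as $\vp^\mu$.
Put
$$X_\mu(b)=\{gK\in G(L)/K\mid g^{-1}b\sigma(g)\in K\vp^\mu K\},$$
a closed subscheme of the perfect affine Grassmannian \cite{Zhu17}, \cite{BS17}.
The group $\J=\{j\in G(L)\mid j^{-1}b\sigma(j)=b\}$ has finitely many orbits on its irreducible components, which are quasi-compact \cite{HV20}.

Write $\cdot_\sigma$ for $\sigma$-conjugation and put $E_w=K\cdot_\sigma IwI$.
Then $K\vp^\mu K=\bigsqcup_{w\in\SAdm}E_w$ by \cite[Theorem 3.2.1]{GH15}.
The {\it Ekedahl-Oort strata} are the locally closed subsets
$$X^w=\{gK\mid g^{-1}b\sigma(g)\in E_w\}.$$
The following is due to G\"ortz-He \cite[Proposition 2.2.1 \& \S4.1]{GH15}; see also \cite[Proposition 2.2 \& Remark 2.3]{Sh24}.
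Its hypothesis says that the $\sigma$-support of $w$ generates a finite group.

\begin{prop}
\label{spherical}
Let $w\in\SAdm$, and assume that $w\sigma$ fixes a point of $\bar\ba$.
Then $X^w=\bigsqcup_{j\in\J/\J_w}jY_w$, where $\J_w$ is parahoric and $Y_w$ is an irreducible component of $X^w$.
Moreover, $Y_w$ is a Deligne-Lusztig variety of dimension $\ell(w)$ for the reductive quotient of $\J_w$.
\end{prop}

\subsection{Deligne-Lusztig Varieties}
\label{DL}
Let $\bar G$ be a connected reductive group with a Frobenius endomorphism $\phi$, and let $Q$ be a parabolic subgroup.
The Deligne-Lusztig variety
$$D(Q)=\{gQ\mid g^{-1}\phi(g)\in Q\phi(Q)\}\cong\{g(Q\cap\phi Q)\mid g^{-1}\phi(g)\in\phi Q\}$$
has dimension $\dim Q/(Q\cap\phi Q)$.
It is irreducible if $Q$ lies in no proper $\phi$-stable parabolic subgroup \cite{BR06}.

\section{A Deformation of the Ekedahl-Oort Stratification}
\label{deformation}
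Throughout, $\delta\in(0,1)$ is transcendental.
The phrases ``$\delta$ near $0$'' and ``$\delta$ near $1$'' refer to bounds depending only on $(G,\mu)$.

\subsection{Computation in the Affine Weyl Group}
For $w\in\cW$, let $\phi$ be the affine map $w\sigma$ of $\cA$, let $\bar\phi$ be its linear part, and put $\lambda=\phi(0)$.
There is a unique pair $\xi,\eta\in\cA$ with $\phi(\xi)=\eta$ and $\xi=\delta\eta$, namely
$$\eta=\sum_{k\geq0}\delta^k\bar\phi^k(\lambda),\qquad\xi=\delta\eta.$$
We add the subscript $w$ when necessary.
Let $\Psi$ be the set of roots orthogonal to all $\bar\phi^k(\lambda)$.
It is the root system of a Levi subgroup $M\supseteq T$, whose Weyl group we denote by $W_M$.
Put
\begin{align*}
d_w&=\#\{\alpha\in\Phi\mid\la\alpha,\lambda\ra=1,\ \la\alpha,\eta\ra<0\},\\
m_w&=\#\{\alpha\in\Phi\mid\la\alpha,\lambda\ra=1,\ \la\alpha,\eta\ra\notin[0,1]\}.
\end{align*}
Write $w\sim w'$ if $\eta_{w'}\in W_0\eta_w$.

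\begin{lemm}
\label{classes}
\begin{enumerate}
\item[(i)] A wall contains $\xi$ if and only if it contains $\eta$, if and only if it is $\ker\alpha$ for some $\alpha\in\Psi$.
Exactly $m_w-2d_w$ walls strictly separate $\xi$ from $\eta$.
\item[(ii)] The relation $\sim$ is independent of $\delta$.
The class of $w$ consists of the elements $xuw\sigma(x)^{-1}$ with $x\in W_0$ and $u\in W_M$.
\item[(iii)] Each class contains an element $w_1$ for which $\eta$ is dominant and $\bar\phi$ preserves $\Psi\cap\Phi_+$.
For this element, the walls separating $\ba$ from $w_1\ba$ are the walls $\alpha=0$ with $\la\alpha,\lambda\ra=1$, $\la\alpha,\eta\ra<0$, and the walls $\alpha=1$ with $\la\alpha,\lambda\ra=1$, $\la\alpha,\eta\ra>1$.
Thus $\ell(w_1)=m_w$.
\item[(iv)] Each class contains exactly one element of $\SAdm$.
It has minimal length in the class, and it equals $w_1$ for $\delta$ near $0$.
\end{enumerate}
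\end{lemm}
\begin{proof}
(i) The power series $\la\alpha,\eta\ra$ has periodic integer coefficients, so it is a rational function of $\delta$.
If $\la\alpha,\eta\ra$ or $\delta\la\alpha,\eta\ra$ is an integer, then that series is constant by transcendence, and all coefficients vanish by periodicity.
This gives the first assertion.
Since $\phi[0,\xi]=[\lambda,\eta]$, the number of walls between $\xi$ and $\eta$ is the number strictly between $0$ and $\eta$ minus the number strictly between $\lambda$ and $\eta$.
Only roots with $\la\alpha,\lambda\ra=1$ contribute to this difference.
Such a root contributes $1$ if $\la\alpha,\eta\ra>1$, $-1$ if $\la\alpha,\eta\ra<0$, and $0$ otherwise.

(ii) Replacing $w$ by $xw\sigma(x)^{-1}$ replaces $\eta$ by $x\eta$.
We have $\eta_{w'}=\eta_w$ if and only if $w'w^{-1}\in W_a$ fixes $\eta_w$.
By (i), this means $w'w^{-1}\in W_M$.

(iii) Such $w_1$ exists by (ii), because $\bar\phi\Psi=\Psi$.
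No wall $\ker\alpha$ with $\alpha\in\Psi$ separates $\ba$ from $w_1\ba=\phi(\ba)$.
For small $\theta>0$, the closures of these alcoves contain $\theta\eta$ and $\lambda+\theta\delta^{-1}(\eta-\lambda)$ respectively, and these points lie on no other wall.
The walls between the two points are those in the statement.

(iv) For $\delta$ near $0$ we have $d_w=0$.
Then $w_1\ba$ is dominant by (iii), that is, $w_1\in\SAdm$.
Each class has $|W_0|$ elements and $|\cW|=|W_0||\SAdm|$, which gives uniqueness.
By \cite[\S3]{He07}, each element of $\cW$ is $W_0$-$\sigma$-conjugate to an element $uw$ of no greater length, where $w\in\SAdm$ and $u$ lies in a standard parabolic subgroup of $W_0$ normalized by $w\sigma$.
Such $u$ fixes every $(w\sigma)^k(0)$, so $uw\sim w$.
Since $\ell(uw)\geq\ell(w)$, minimality follows.
\end{proof}

Put $H_w=K\cap P_\eta$ and $A_w=P_\eta\dot w\cap K\vp^\mu K$.
Since $\xi\in[0,\eta]$, we have $H_w\subseteq P_\xi$.
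So $A_w$ is stable under $\sigma$-conjugation by $H_w$.
The set $K\cdot_\sigma A_w$ depends only on the class of $w$.

\begin{prop}
\label{partition}
\begin{enumerate}
\item[(i)] $\sigma$-conjugation gives a bijection $$\bigsqcup_{w\in\SAdm}K\times^{H_w}A_w\longrightarrow K\vp^\mu K.$$
\item[(ii)] If $IvI$ meets $K\cdot_\sigma A_w$, then $u\le v$ for some $u\sim w$.
\item[(iii)] For $\delta$ near $0$ and $w\in\SAdm$, we have $K\cdot_\sigma A_w=E_w$.
\item[(iv)] We have $A_w=H_w\dot w\,\sigma(K\cap P_\xi)$.
The set $A_wK/K$ consists of the points $\prod_\alpha x_{(\alpha,0)}(t_\alpha)\dot wK$, where $\alpha$ runs through the roots counted by $d_w$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g\in IvI$ with $v\in\cW$.
Send $z\in\cB$ to the point of the geodesic $[0,g\sigma(z)]$ which lies at the fraction $\delta$ of its length from $0$.
This map is $\delta$-Lipschitz, so it has a unique fixed point $\xi(g)$.
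Put $\eta(g)=g\sigma(\xi(g))$.
Then $\eta(kg\sigma(k)^{-1})=k\eta(g)$ for $k\in K$, and $\eta(g)=\eta_w$ for $g\in A_w$.
This proves injectivity in (i).

After $\sigma$-conjugation by $I$, we may assume that $\eta(g)$, and hence $\xi(g)$, lies in $\cA$.
Choose $u\in\tilde W$ with $g\in P_{\eta(g)}\dot uP_{\sigma\xi(g)}$.
Then $u\sigma(\xi(g))=\eta(g)$, so $g\in P_{\eta(g)}\dot u$.
Let $I'\subseteq P_{\eta(g)}$ be the Iwahori subgroup of an alcove of $\cA$.
After multiplying $u$ on the left by an element of $W_a$ fixing $\eta(g)$, we have $g\in I'uI$.
By (\ref{retraction}), $u\le v$.
Hence $u\in\cW$ and $g\in A_u$.
This proves (i) and (ii).

In (iii), $\xi$ lies in $\bar\ba$, so $\dot wI\subseteq A_w$ and $E_w\subseteq K\cdot_\sigma A_w$.
Both families partition $K\vp^\mu K$, so equality holds.

For (iv), Lemma \ref{classes} (i) gives $P_\eta=P_{\eta,0+}M(\cO)$, and $M(\cO)$ fixes $\dot wK$.
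Thus $P_\eta\dot wK=I'\dot wK$.
The orbits of $I'\cap K$ on the flag variety $K\vp^\mu K/K$ are its Schubert cells, and they lie in distinct $I'$-orbits.
So $A_wK/K$ is the Schubert cell through $\dot wK$.
It is one $H_w$-orbit and has the stated form.
Finally, if $h\dot wk\in A_w$ with $h\in H_w$ and $k\in K$, then $k$ fixes $\sigma(\xi)$.
\end{proof}

\begin{rema}
\label{closure}
The set $K\cdot_\sigma\overline{IwI}$ is closed, because $K/I$ is projective.
By (ii), (iii) and Lemma \ref{classes} (iv), we recover the known fact that the boundary of $E_w$ meets only sets $E_{w'}$ with $\ell(w')<\ell(w)$.
The same holds for the $X^w$.
\end{rema}

\subsection{Fibrations over Deligne-Lusztig Varieties}
From now on, $\delta$ is near $1$ unless stated otherwise.
Call $w\in\cW$ {\it basic} if $\phi$ has a fixed point in $\cA$.
Equivalently, $\dot w$ is $\sigma$-conjugate to $b$.
When discussing one such $w$, we take $b=\dot w$.
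We also write $\phi$ for the isometry $\dot w\sigma$ of $\cB$ and for the automorphism $\Ad(\dot w)\circ\sigma$ of $G(L)$.

Let $y=y_w$ be the barycenter of the finite orbit $\{\phi^k(0)\}$.
It is fixed by $\phi$, and
\begin{equation}
\label{limit}
\xi-y=-(1-\delta)\sum_{k\geq0}\delta^k\bar\phi^k(y).
\end{equation}
The $\bar\phi^k(y)$ have average $0$, so $\xi$ and $\eta$ tend to $y$ as $\delta\to1$.
Hence $P_\xi,P_\eta\subseteq P_y$.
Let $Q$ be the image of $P_\xi$ in $\bar P_y$, and put
$$\J'_w=\J\cap P_y,\qquad Y'_w=\{gH_w\in P_y/H_w\mid g^{-1}\phi(g)\dot w\in A_w\}.$$

\begin{theo}
\label{fibration}
The maps $gH_w\mapsto gK$ induce a bijective morphism $\bigsqcup_w\J\times^{\J'_w}Y'_w\to X_\mu(b)$, where $w$ runs through the basic elements of $\SAdm$.
The variety $D(Q)$ is irreducible of dimension $m_w-2d_w$.
The map $Y'_w\to D(Q)$ is a $\J'_w$-equivariant tower of torsors under vector bundles, of total rank $d_w$.
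\end{theo}
\begin{proof}
The isometry $b\sigma$ has a fixed point, and $X_\mu(b)$ is bounded modulo $\J$.
So there is a constant $C$ such that, for $xK\in X_\mu(b)$ and $g=x^{-1}b\sigma(x)$, the isometry $g\sigma$ fixes a point within distance $C$ of $0$.
The closed ball of radius $C$ around this point is stable under the contraction defining $\xi(g)$.
Hence $\xi(g)$ is within distance $2C$ of $0$.
If $w$ is not basic, then the average of the $\bar\phi^k(\lambda)$ is non-zero, and $|\xi_w|\to\infty$ as $\delta\to1$.
So $g\in K\cdot_\sigma A_w$ is possible only for basic $w$.
For such $w$ we have $A_w\subseteq P_y\dot w$.
The first assertion now follows from Proposition \ref{partition} (i) and Lang's theorem for $(P_y,\phi)$.

The dimension of $D(Q)$ is given by Lemma \ref{classes} (i).
Suppose that $Q$ lies in a proper $\phi$-stable parabolic subgroup.
Each root of its unipotent radical is negative on $\xi-y$.
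But the sum of these roots is $\bar\phi$-invariant, so it vanishes on $\xi-y$ by (\ref{limit}).
This is absurd, so $D(Q)$ is irreducible.

It remains to construct the tower.
Let $R$ be the set of affine roots with $\beta(0)<0<\beta(\xi)$, ordered by increasing {\it depth} $\beta(\xi)$.
Since $\xi$ lies between $0$ and $\eta$, we have
\begin{equation}
\label{deeper}
\beta(\eta)>\beta(\xi)\qquad(\beta\in R).
\end{equation}
We have $P_\xi=P_{\xi,0+}M(\cO)$ and $M(\cO)\subseteq K$.
For $\rho>0$, the quotient
$$V_\rho=P_{\xi,\rho}/P_{\xi,\rho+}(P_{\xi,\rho}\cap K)$$
is the sum of the root lines of the $\beta\in R$ of depth $\rho$.
It is a representation of $\bar P_\xi$, which is the reduction $\bar M$ of $M$.
Therefore $(t_\beta)\mapsto\prod_{\beta\in R}x_\beta(t_\beta)K$ gives coordinates on $Z=P_\xi K/K$.
The $P_{\xi,\rho}$-orbits are obtained by fixing the coordinates of depth $<\rho$, and $P_{\xi,\rho}$ translates the coordinates of depth $\rho$ through $V_\rho$.

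Write $H=H_w$.
By Proposition \ref{partition} (iv), $Z_0=\phi^{-1}(H)K/K$ is the coordinate subspace of $Z$ indexed by
$$R_0=\{\beta\in R\mid\beta(\phi^{-1}(0))\geq0\}.$$
Indeed, $\phi(R_0)$ consists of the $(\alpha,0)$ with $\alpha$ counted by $d_w$.
The elements of $R_0$ of depth $\rho$ span an $\bar M$-stable subspace $V'_\rho\subseteq V_\rho$.

For $g\in P_y$ put $\gamma(g)=\phi^{-1}(g)^{-1}g$.
Then $gH\in Y'_w$ if and only if $\gamma(g)\in P_\xi$ and $\gamma(g)K\in Z_0$.
Put
\begin{align*}
H_\rho&=P_\eta\cap P_{\xi,\rho}(K\cap P_\xi),\\
Y_\rho&=\{gH_\rho\in P_y/H_\rho\mid\gamma(g)\in P_\xi,\ \gamma(g)K\in P_{\xi,\rho}Z_0\}.
\end{align*}
By (\ref{deeper}), the elements $h=\prod_{\beta\in R,\,\beta(\xi)\geq\rho}x_\beta(t_\beta)$ represent $H_\rho/H$ and lie in $P_{\eta,\rho+}$.
Hence $\phi^{-1}(h)\in P_{\xi,\rho+}$, and for $\gamma(g)\in P_\xi$ we obtain
\begin{equation}
\label{linear}
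\gamma(gh)K=\phi^{-1}(h)^{-1}\gamma(g)hK\in P_{\xi,\rho+}\cdot\Ad(\gamma(g))(h)\cdot\gamma(g)K.
\end{equation}
Together with the $\phi^{-1}(H)$-stability of $Z_0$, this shows that $Y_\rho$ is well defined.
For large $\rho$ it equals $Y'_w$.
For small $\rho$ we have $H_\rho=P_\xi\cap P_\eta$ and $Y_\rho\cong D(Q)$.

The group $H_\rho$ acts on $H_\rho/H_{\rho+}=V_\rho$ by affine maps, with linear part given by $H_\rho\to\bar M$.
Locally on $Y_\rho$, choose a representative $g$.
By (\ref{linear}), the coordinates of depth $\rho$ of $\gamma(gh)K$ are those of $\gamma(g)K$ plus $\Ad(\gamma(g))(h)\in V_\rho$.
The point $ghH_{\rho+}$ lies in $Y_{\rho+}$ if and only if this sum lies in $V'_\rho$.
This prescribes the class of $h$ in $V_\rho/V'_\rho$ as a regular function on the base.
Thus $Y_{\rho+}\to Y_\rho$ is a torsor under the vector bundle associated with the $\bar M$-module $V'_\rho$.
The total rank is $|R_0|=d_w$.
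\end{proof}

\begin{prop}
\label{comparison}
Let $w,w'\in\SAdm$ with $w$ basic, and let $w_1\sim w$ be as in Lemma \ref{classes} (iii).
The image of $Y'_w$ meets $X^{w'}$ if and only if $Iw_1I$ meets $E_{w'}$.
If this holds and $w'\neq w$, then $\ell(w)<\ell(w')<m_w$.
\end{prop}
\begin{proof}
Every element of $A_w$ has the form $g^{-1}\phi(g)\dot w$ with $g\in P_y$.
So the first condition says that $A_{w_1}$ meets $E_{w'}$.
We use the notation attached to $w_1$.
The groups $K_1H_{w_1}$ and $K_1(K\cap P_\xi)$ are the same parahoric subgroup $P\supseteq I$.
It is the product of $M(\cO)$ and its pro-unipotent radical, which lies in $I$.
The set $E_{w'}$ is stable under left multiplication by $K_1$.
So by Proposition \ref{partition} (iv), it meets $A_{w_1}$ if and only if it meets $P\dot w_1$.
By Lang's theorem for $(M(\cO),\phi)$, every element of $P\dot w_1$ is $M(\cO)$-$\sigma$-conjugate to one of $I\dot w_1$.
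This proves the equivalence.

Now assume that $w'\neq w$.
Proposition \ref{partition} (ii) gives $u\sim w$ with $u<w'$.
The same statement for $\delta$ near $0$, applied to $v=w_1$, gives $u'\sim w'$ with $u'<w_1$.
The inequalities follow from Lemma \ref{classes} (iii) and (iv).
\end{proof}

\section{Geometric Structure of the Supersingular Locus}
\label{geometric structure}
\subsection{Setting}
\label{setting}
We return to the unitary similitude group and $\mu=((1^{(r)},0^{(s)}),1)$.
Here $\cA=\R^n/\R(1,\ldots,1)$.
An element of $\cW$ has the form $w=\vp^{(\ep,1)}x$, where $\ep\in\{0,1\}^n$ has $r$ entries equal to $1$ and $x$ is a permutation.
Put $\psi(i)=n+1-x^{-1}(i)$.
We lift $\phi$, $\eta$, $\xi$ and $y$ to $\R^n$ by the formulas
$$\phi(v)_i=\ep_i-v_{\psi(i)},\qquad\eta_i=\ep_i-\delta\eta_{\psi(i)}=\sum_{k\geq0}(-\delta)^k\ep_{\psi^k(i)}.$$
The system $y_i+y_{\psi(i)}=\ep_i$ is solvable exactly when the alternating sum of $\ep$ vanishes on each cycle of even length.
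So the two definitions of basic elements agree.
Every solution has coordinate sum $r/2$.

The $\sigma$-conjugation by $W_0$ relabels the indices.
The class of $w$ is determined by the multiset of the $n$ sequences $(\ep_{\psi^k(i)})_{k\geq0}$.
The elements of $\SAdm$ are those with $\ep=(1^{(r)},0^{(s)})$ and $\psi$ decreasing on both blocks.
For them,
\begin{equation}
\label{length}
\ell(w)=\#\{(i,j)\mid i\le r<j,\ \psi(i)>\psi(j)\}.
\end{equation}
The number $d_w$ (resp.\ $m_w$) counts the pairs $(i,j)$ with $\ep_i=1$, $\ep_j=0$ and $\eta_i<\eta_j$ (resp.\ $\eta_i-\eta_j\notin[0,1]$).

The first lemma holds in every signature.
It allows us to replace the pieces indexed by even elements with Ekedahl-Oort strata.

\begin{lemm}
\label{even}
The union of the sets $K\cdot_\sigma A_w$ with $w$ even is independent of $\delta\in(0,1)$.
Every even $w\in\SAdm$ satisfies the hypothesis of Proposition \ref{spherical}.
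\end{lemm}
\begin{proof}
For $0\le 2k\le s$, put $y^{(k)}=((\frac12)^{(r+k)},0^{(s-2k)},(-\frac12)^{(k)})\in\bar\ba$.
Let $\cW'$ be the set of $v\in\cW$ such that $v\sigma$ fixes some $y^{(k)}$.
Write such a $v$ as $v'v_0$ with $v'\in W_a$ and $\ell(v_0)=0$.
Then both $v'$ and $v_0\sigma$ fix $y^{(k)}$, since $\bar\ba$ is a fundamental domain for $W_a$.
So $\cW'$ is closed under going down in the Bruhat order.
Its elements are even.
Indeed, comparing coordinate sums gives $y^{(k)}_i+y^{(k)}_{\psi(i)}=\ep_i$, so both terms are $\frac12$ if $\ep_i=1$, and they are opposite if $\ep_i=0$.
By Proposition \ref{partition} (ii), the set $\Sigma=\bigcup_{v\in\cW'}K\cdot_\sigma IvI$ is contained in the union in question.

Conversely, let $w$ be even with $\eta$ dominant.
The non-zero terms of the series for $\eta_i$ alternate in sign, so $|\eta_i|<1$.
Put $y'_i=\frac12\operatorname{sgn}(\eta_i)$.
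The relation $\eta_i=\ep_i-\delta\eta_{\psi(i)}$ shows that $\phi(y')=y'$, so $y'$ is one of the $y^{(k)}$.
For $m\in\Z$, the inequality $\eta_i-\eta_j\geq m$ implies $y'_i-y'_j\geq m$.
Hence $P_\eta\subseteq P_{y'}$ and $A_w\subseteq P_{y'}\dot w\cap K\vp^\mu K\subseteq\Sigma$.
Thus the union equals $\Sigma$.
Taking $\delta$ near $0$ gives the last assertion.
\end{proof}

\subsection{Iterated Fibrations over Deligne-Lusztig Varieties}
Assume now that $r\le3$, and let $w$ be basic but not even.
In a cycle of even length, the number of $1$'s is $0$ or $2$, and in the latter case both runs of $0$'s between them are even.
In a cycle of odd length with one, two or three $1$'s, the total number of $0$'s is even, odd or even respectively.
So $w$ is of type I, II or III in Theorem \ref{A}.
By Lemma \ref{classes} (iv), each choice of the parameters occurs exactly once in $\SAdm$.

On a cycle without a $1$ we have $y_i=\xi_i=\eta_i=0$.
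Consider a cycle containing a $1$, of odd length $N$.
Let $i_0$ be the index of the second $1$ in the word as written in the table, or of the only $1$.
For $k\in\Z$, put
$$i_k=\psi^{-k}(i_0),\qquad h_k=(-1)^ky_{i_k},\qquad z_k=(-1)^k(\xi-y)_{i_k}.$$
Then $h_{k+N}=-h_k$, $z_{k+N}=-z_k$, and
\begin{equation}
\label{recursion}
h_k-h_{k-1}=(-1)^k\ep_{i_k},\qquad z_k=\delta z_{k-1}-(1-\delta)h_k.
\end{equation}
Each index of the cycle is $i_k$ for a unique even $k$ modulo $2N$, and then $\eta_{i_k}=h_k+z_{k-1}$.
The sequence $(h_0,\ldots,h_{N-1})$ equals
\begin{align*}
((\tfrac12)^{(2e+1)})&\quad\text{for }10^{2e},\\
(1^{(2c+1)},0^{(2a)})&\quad\text{for }10^{2a-1}10^{2c},\\
((\tfrac12)^{(2e)},(\tfrac32)^{(2c+1)},(\tfrac12)^{(2a)})&\quad\text{for }10^{2a-1}10^{2e-1}10^{2c}.
\end{align*}
In each case, there is $l\geq0$ such that $h_k>0$ exactly for $k\in[0,2l]$ modulo $2N$.

Divide the indices into two {\it blocks}, according to whether $y_i\in\frac12+\Z$ or $y_i\in\Z$.
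The first block has $t$ elements, with $t$ as in the table.
The group $\bar P_y$ is $\GL_t\times\GL_{n-t}\times\mathbb G_m$, and $\phi$ gives it the form $\mathrm G(\mathrm U_t\times\mathrm U_{n-t})$.
Each block contains at most one cycle with a $1$.

\begin{lemm}
\label{unimodal}
The $2N$ numbers $z_k$ are distinct and non-zero.
They decrease strictly on $[2l-N,2l]$ and increase strictly on $[2l,2l+N]$.
If $l\geq1$, then $z_{2l+1}<0$.
\end{lemm}
\begin{proof}
We have $z_k=-(1-\delta)\sum_{j\geq0}\delta^jh_{k-j}$, and $h$ has exact period $2N$.
So the first assertion follows from transcendence.
We may assume that $|z_k|<\frac14$.
Then $z_k-z_{k-1}=-(1-\delta)(h_k+z_{k-1})<0$ for $0\le k\le2l$.
Also
$$z_{2l}=-\frac{1-\delta}{1+\delta^N}\sum_{j=0}^{2l}\delta^jh_{2l-j}<0,$$
and $z_k=\delta z_{k-1}$ for $2l<k<N$.
With $z_{k+N}=-z_k$, this gives the monotonicity.
It also gives $z_{2l+1}<0$ if $2l+1<N$.
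If $2l+1=N\geq3$, then $z_N/(1-\delta)$ tends to $\frac12-\frac12\sum_{k=0}^{N-1}h_k\le-\frac14$ as $\delta\to1$.
\end{proof}

\begin{lemm}
\label{numbers}
The variety $Y'_w$ is an iterated fibration over $D(Q)$.
Its rank and $\dim D(Q)$ are as in Theorem \ref{A}.
\end{lemm}
\begin{proof}
The dimension of $D(Q)$ is the number of pairs of indices in the same block which are ordered oppositely by $\xi-y$ and $\eta-y$.
For even $k,k'$, the pair $\{i_k,i_{k'}\}$ counts exactly when the segments $[z_{k-1},z_k]$ and $[z_{k'-1},z_{k'}]$ overlap.
The $z_k$ cut their range into $2N-1$ intervals.
By Lemma \ref{unimodal}, these intervals correspond bijectively to the overlapping pairs of segments, with $k,k'$ of any parity.
Along the intervals, the parity of $k-k'$ alternates and is odd at both ends.
So $k-k'$ is even for $N-1$ pairs.
The shift by $N$ shows that $k,k'$ are both even for half of them.
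Moreover, $z_{k-1}z_k<0$ for exactly one even $k$.
Hence the block of the cycle contributes $\frac{N-1}2$ plus the number of its indices outside the cycle.
A block without a $1$ contributes $0$.
This gives $\dim D(Q)$.

To find $d_w$, we count for each $1$ the $0$'s with larger $\eta$.
We use $\eta_{i_k}=h_k+z_{k-1}$ for even $k$, and Lemma \ref{unimodal} to compare indices with the same $h_k$.
Take the $1$'s in the order in which they are written.
In type I, they have $y_i=0,1$ and contribute $c,0$.
In type II, they have $y_i=0,1,\frac12$ and contribute $c+e,0,c$.
In these two types, each $1$ has the largest $\eta$ among the indices with the same $y_i$.
In type III, they have $y_i=-\frac12,\frac12,\frac32$, and the last two contribute $c$ and $0$.
The first is exceeded by $a-1$ zeros with $y_j=-\frac12$, by $n-N$ with $y_j=0$, and by $a+c+e-1$ with $y_j>0$.
The total is $n-3-e$.

It remains to split the vector bundles in Theorem \ref{fibration} into line bundles.
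We have $\bar M=T'\times\GL(V^0)$, where $T'$ is a torus and $V^0$ is spanned by the indices in cycles without a $1$.
In types I and II, every $1$ has $\eta_i>0$, so no root in $R_0$ involves such an index.
Then $V'_\rho$ is a sum of characters.
In type III, $V'_\rho$ is a sum of characters and of twists of $V^0$ or its dual by characters.
Here $\GL(V^0)$ is a direct factor of $\bar P_y$, so $V^0$ gives a trivial bundle.
\end{proof}

\begin{prop}
\label{immersion}
The morphism $Y'_w\to X_\mu(b)$ is an immersion.
\end{prop}
\begin{proof}
We will recover $gP_\xi$ from $gK$ by a morphism.
Let $V$ be the standard representation of the factor of $\bar P_y$ attached to a block.
A point $v\in\R^n$ gives the $i$-th basis vector the weight $v_i-y_i$, and so defines a filtration $V^v_{\le\theta}$, $\theta\in\R$.
It is stable under $P_y\cap P_v$, so we can put $V^{gv}_{\le\theta}=gV^v_{\le\theta}$ for $g\in P_y$.
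The coset $gP_\xi$ is determined by the filtrations of $g\xi$ on the two blocks.
The Frobenius $\phi$ induces isomorphisms $U\mapsto U^\perp$ between Grassmannians of $V$, with $(V^v_{\le\theta})^\perp=V^{\phi v}_{<-\theta}$.
Their square is induced by a semilinear bijection $\tau$ of $V$.

If the block contains no $1$, its filtration is trivial.
Otherwise, let $f_k$ be the basis vector with index $i_k$, for even $k$.
For $gH_w\in Y'_w$ and $j\in\Z$, put $x_j=\phi^j(g\cdot0)$ and $\xi_j=\phi^j(g\xi)$.
In the {\it model} case $g=1$, the vector $f_k$ has weight $-h_{k-j}$ for $x_j$ and weight $z_{k-j}$ for $\xi_j$.
The other basis vectors have weight $0$.

By Proposition \ref{partition} (iv), we may choose $g$ in its coset so that $g^{-1}\phi(g)\in\phi(K\cap P_\xi)$.
Then $(x_0,\xi_0,x_1,\xi_1)=g(0,\xi,\phi(0),\phi(\xi))$.
Applying $\phi^j$, we obtain:
\begin{enumerate}
\item[$(*)$] For each $j$, one element of $\GL(V)$ carries the four model filtrations to those of $x_j,\xi_j,x_{j+1},\xi_{j+1}$.
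\end{enumerate}

Consider the line $\Lambda=V^{\xi_0}_{\le z_{2l}}$.
For $z_{2l}\le\theta<0$, the set $S_\theta=\{k\mid z_k\le\theta,\ |k-2l|<N\}$ is an interval by Lemma \ref{unimodal}.
We claim that for all $j$,
\begin{equation}
\label{steps}
V^{\xi_j}_{\le\theta}=\sum_{k\in(S_\theta+j)\cap2\Z}\tau^{k/2-l}\Lambda.
\end{equation}
This is clear for $S_\theta=\{2l\}$.
If $\theta'<0$ is the next value of $z$ after $\theta$, then $S_{\theta'}=S_\theta\cup(S_\theta\pm1)$ for one choice of sign.
Hence $V^{\xi_j}_{\le\theta'}=V^{\xi_j}_{\le\theta}+V^{\xi_{j\pm1}}_{\le\theta}$ in the model, and so in general by $(*)$.
The claim follows by induction.
The steps of $\xi_0$ with $\theta\geq0$ correspond under $\perp$ to steps of $\xi_1$ with $\theta<0$.
Thus $\Lambda$ determines the whole filtration of $\xi_0$.

Next we recover $\Lambda$ from $x_0$.
For $0\le k\le2l$, put $C^k_j=V^{x_j}_{<0}\cap V^{\xi_j}_{\le z_k}$.
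In the model, it is spanned by the $f_m$ with $m\in[j+k,j+2l]$ even.
By $(*)$, the spaces
$$V^{x_0}_{<0}=C_0^0\supset C_0^2\supset\cdots\supset C_0^{2l}=\Lambda$$
have dimensions $l+1,l,\ldots,1$.
Again by $(*)$, for even $k<2l$ we have
$$C_0^{k+2}\subseteq C_1^{k+1}\subseteq C_2^k=\tau C_0^k.$$
Suppose that $\tau C_0^k=C_0^k$.
Then $V^{x_0}_{<0}$ contains all $\tau^m\Lambda$, and hence contains $V^{\xi_1}_{<0}$ by (\ref{steps}).
This inclusion fails in the model, where $f_{2l+2}$ has weight $z_{2l+1}<0$ for $\xi_1$ and weight $-h_{2l+2}\geq0$ for $x_0$.
This contradicts $(*)$.
Therefore $C_0^{k+2}=C_0^k\cap\tau C_0^k$.

We have obtained the filtration of $g\xi$ from that of $g\cdot0$ by sums, intersections and powers of $\perp$.
All subspaces that occur have constant dimension on $Y'_w$.
Prescribing these dimensions defines a locally closed subvariety of $P_yK/K$, on which the operations give a morphism to a product of Grassmannians.
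Also $gP_\eta=\phi(gP_\xi)$ on $Y'_w$.
So the locally closed subvariety $Y'_w$ of $P_yK/K\times P_y/P_\xi\times P_y/P_\eta$ lies in the graph of a morphism defined on a locally closed part of the first factor.
Hence its first projection is an immersion.
\end{proof}

\begin{theo}
\label{main theo}
Assume that $r\le3$.
For even $w\in\SAdm$, let $\J_w$ and $Y_w=D_w$ be as in Proposition \ref{spherical}.
For the other basic $w$, let $\J_w=\J'_w$, let $D_w=D(Q)$, and let $Y_w$ be the image of $Y'_w$.
Then the assertions of Theorem \ref{A} hold.
\end{theo}
\begin{proof}
By Lemma \ref{even} and Proposition \ref{partition} (iii), the pieces of Theorem \ref{fibration} indexed by even elements cover exactly $\bigsqcup_{w\text{ even}}X^w$.
Proposition \ref{spherical} decomposes this set.
The remaining pieces are locally closed by Proposition \ref{immersion}, and are described in Lemma \ref{numbers}.
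\end{proof}

\begin{rema}
Let $r=3$ and let $n\geq4$ be even.
If $w\in\SAdm$ and $w\sigma$ fixes $y^{(k)}$, then $\psi(i)\le3+k$ for $i\le3$, so $\ell(w)\le3k\le\frac{3n-12}2$.
The strata of maximal dimension are therefore those of type II with $(a,c,e)=(1,\frac{n-4}2,0)$ and those of type III with $e=1$ and $a+c=\frac{n-4}2$.
They have dimension $\frac{3n-10}2$ and form $\frac n2-1$ orbits.
This agrees with the count of components in \cite{Nie22}.
\end{rema}

\section{Ekedahl-Oort Strata in Higher Signatures}
\label{higher}
\begin{theo}
\label{EO theo}
If $r\le2$ or $r=s=3$, then the non-empty Ekedahl-Oort strata are the sets $X^w=\J Y_w$ with $w$ basic.
If $r\geq3$ and $s\geq4$, then some non-empty Ekedahl-Oort stratum is not the disjoint union of the $\J$-translates of an irreducible locally closed subvariety.
\end{theo}
\begin{proof}
Recall from Lemma \ref{classes} that for $w\in\SAdm$, the length $\ell(w)$ is the value of $m_w$ for $\delta$ near $0$.
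As before, $m_w$ itself refers to $\delta$ near $1$.

For the first assertion, it suffices to show that $\ell(w)=m_w=\dim D_w+2d_w$ for $w$ in the table.
Indeed, Proposition \ref{comparison} then gives $\J Y_w\subseteq X^w$ for all basic $w$, and the $\J Y_w$ cover $X_\mu(b)$.
For $r\le1$ there is nothing to check.

Let $w$ be of type I, and let $\delta$ be near $0$.
The values of $\eta$ at the two $1$'s satisfy
$$v_1=1-\delta^{2c+1}v_2<1<v_2=1+\delta^{2a}v_1.$$
Its values at the $0$'s are $(-\delta)^kv_1$ for $1\le k<2a$, $(-\delta)^kv_2$ for $1\le k\le2c$, and $0$.
Of these $n-2$ values, $c+\min(a,c)$ are less than $v_1-1$, and $n-1-a-\min(a,c)$ are less than $v_2-1$.
Thus $\ell(w)=n-1-a+c$, as required.

Let $r=s=3$.
The table contains the elements of type II with $(a,c,e)=(1,0,0)$, $(2,0,0)$, $(1,1,0)$, $(1,0,1)$, and one element of type III.
For these, $m_w=3,2,6,4,6$, and $\psi\{1,2,3\}$ is
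$$\{1,2,6\},\quad\{1,2,5\},\quad\{3,4,5\},\quad\{1,4,5\},\quad\{1,5,6\}$$
respectively.
By (\ref{length}), $\ell(w)=m_w$ in each case.

Now let $r\geq3$ and $s\geq4$.
Let $w$ (resp.\ $u$) in $\SAdm$ represent the class with one cycle $10101$ (resp.\ $1000101$), all other indices being fixed points.
Number the letters of this cycle from the left, so that $\eta_k=\ep_k-\delta\eta_{k-1}$.
At a fixed $1$ the value of $\eta$ is $\eta_*=1/(1+\delta)$, and at a fixed $0$ it is $0$.
For $\delta$ near $0$ we have
\begin{align*}
w&\colon\quad\eta_4<\eta_2<0<\eta_1<\eta_*<\eta_3<\eta_5,\\
u&\colon\quad\eta_6<\eta_2<\eta_4<0<\eta_3<\eta_1<\eta_*<\eta_5<\eta_7.
\end{align*}
For $\ep_i=1$ and $\ep_j=0$, the inequality $\eta_i-\eta_j>1$ means $\eta_{\psi(i)}<\eta_{\psi(j)}$.
For $\delta$ near $1$, write $\eta=y+(1-\delta)\eta'+O((1-\delta)^2)$.
Then $y_k+y_{k-1}=\ep_k$ and $\eta'_k+\eta'_{k-1}=y_{k-1}$.
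So $(y_*,\eta'_*)=(\frac12,\frac14)$, and on the cycles
\begin{align*}
w&\colon\quad2y=(-1,1,1,-1,3),&4\eta'&=(3,-5,7,-5,3),\\
u&\colon\quad2y=(-1,1,-1,1,1,-1,3),&4\eta'&=(1,-3,5,-7,9,-7,5).
\end{align*}
The next table gives the number of zeros $j$ with $\eta_i-\eta_j\notin[0,1]$, for the three $1$'s $i$ of the cycle.
For each of the $r-3$ fixed $1$'s, this number is $1$ in all four cases.
\begin{center}
\begin{tabular}{c|c|c}
&$\delta$ near $0$&$\delta$ near $1$\\ \hline
$w$&$0,\ s,\ s$&$s-1,\ 1,\ s$\\
$u$&$0,\ s-1,\ s$&$s-1,\ 2,\ s$
\end{tabular}
\end{center}
Therefore
$$\ell(u)+1=\ell(w)=m_w=m_u-1=r+2s-3.$$
By Proposition \ref{comparison}, $Y'_w$ maps into $X^w$, and $Iu_1I$ meets only sets $E_v$ with $\ell(v)\le\ell(w)$.

The letters $1$ and $3$ of $u$ have labels $1$ and $0$, and $\eta_1<\eta_3$ for $\delta$ near $1$.
Let $s_\alpha$ be the corresponding transposition for $u_1$.
By Lemma \ref{classes} (iii), $s_\alpha u_1<u_1$.
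Multiplication by $s_\alpha$ replaces $(\ep,\psi)$ by $(\ep\circ s_\alpha,\psi\circ s_\alpha)$, which cuts $1000101$ into $00$ and $10101$.
Thus $s_\alpha u_1\sim w$, and the closure of $Iu_1I$ meets $E_w$.
By Remark \ref{closure} and the bound on lengths, $Iu_1I$ itself meets $E_w$.
For the same reasons, the inverse image of $X^w$ in $Y'_u$ is open.
It is non-empty by Proposition \ref{comparison}, and hence dense.

Suppose that $X^w$ is the disjoint union of the translates of an irreducible subvariety $Y$.
Only finitely many of these translates meet a given bounded set.
Choose $g_w,g_u\in G(L)$ with $g_w^{-1}b\sigma(g_w)=\dot w$ and $g_u^{-1}b\sigma(g_u)=\dot u$.
After multiplying them by elements of $\J$, we may assume that $Y$ contains the images of the generic points of $g_wY'_w$ and $g_uY'_u$.
The stabilizer of $Y$ then contains the parahoric subgroups of $\J$ attached to $g_wy_w$ and $g_uy_u$.

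Both points are vertices of the building $\cB^{b\sigma}$ of $\J$.
Indeed, $y_w$ and $y_u$ have coordinates in $\frac12\Z$, and each is a vertex of $\cB$ or the midpoint of an edge reversed by $\phi$.
So each of the two parahoric subgroups fixes only one point of $\cB^{b\sigma}$.
The stabilizer of $Y$ is bounded, so it fixes some point of $\cB^{b\sigma}$.
Hence $g_wy_w=g_uy_u$.
Since $Y$ is connected, $g_w^{-1}g_u\in G(L)^0$, so $y_w$ and $y_u$ are $W_a$-conjugate in $\cA$.
Their coordinate sums are both $r/2$, so their coordinates agree modulo $\Z$ up to order.
But $y_w$ has $r+2$ non-integral coordinates and $y_u$ has $r+4$.
This contradiction completes the proof.
\end{proof}

\end{document}
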